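\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{{\mathcal{O}}}
\newcommand{\eps}{\epsilon}

\title{Three branching rules for Minimal Connected Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em connected dominating set} of a graph is a set of vertices that induces a connected subgraph and contains a neighbor of every vertex outside it.
Lokshtanov, Pilipczuk, and Saurabh proved that the inclusion-wise minimal such sets in an $n$-vertex graph number $\Oh(2^{(1-\eps)n})$, for a constant $\eps>10^{-50}$, and can be listed within a polynomial factor of this bound.
We give a short, self-contained proof that uses three branching rules and no reduction rules.
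It yields the bound $\Oh(1.987^n)$, which also slightly improves the later bound $\Oh(1.9896^n)$ of Abu-Khzam, Fernau, Gras, Liedloff, and Mann.
\end{abstract}

\section{Introduction}

Any family of vertex subsets that can be recognized in polynomial time can be listed in time $2^n\cdot n^{\Oh(1)}$, where $n$ is the number of vertices.
For many natural families one can do exponentially better, because the family itself is much smaller than $2^n$.
A graph has at most $3^{n/3}$ maximal independent sets~\cite{MM65} and $\Oh(1.7159^n)$ minimal dominating sets~\cite{FGPS08}.
Such a bound and the matching algorithm are often obtained together, by counting the leaves of a search tree.
In the {\em Measure\&Conquer} method~\cite{FGK09}, this count is carried out with the help of weights that reflect the status of each vertex.

Minimal connected dominating sets are harder to handle, since a vertex may be indispensable for connectivity for reasons that are not visible near it.
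Golovach, Heggernes, and Kratsch~\cite{GHK16} asked whether their number is $\Oh(c^n)$ for some $c<2$.
Lokshtanov, Pilipczuk, and Saurabh~\cite{LPS18} showed that it is, with $c=2^{1-\eps}$ for some $\eps>10^{-50}$.
Their proof separates dense graphs from graphs with a large sparse part. It treats the former by a concentration inequality and a study of cutvertices, and the latter by a sequence of reductions.
Abu-Khzam, Fernau, Gras, Liedloff, and Mann~\cite{AFGLM22} then obtained an $\Oh(1.9896^n)$-time algorithm, to our knowledge the fastest so far.
They start from an algorithm for $2$-degenerate graphs with ten branching rules and five reduction rules, refine it, and extend it to all graphs.
On the other side, some graphs have $\Omega(1.489^n)$ minimal connected dominating sets~\cite{A21,AFGLM22}.

\subparagraph*{Our results.} We give a short proof of the following statement.

\begin{theorem}\label{thm:main}
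A graph on $n$ vertices has $\Oh(1.987^n)$ minimal connected dominating sets.
They can be listed, without repetitions, in time $1.987^n\cdot n^{\Oh(1)}$ and polynomial space.
\end{theorem}

Since $1.987<2^{0.991}$, this gives both parts of the main theorem of~\cite{LPS18} with $\eps=0.009$.

The algorithm grows a connected part of the solution from a root.
It looks at any undecided vertex $v$ adjacent to this part, and at the vertices that $v$ would newly dominate.
If there are at least three of them, or one of them has already been decided, then adding $v$ makes enough progress to justify plain branching on $v$.
Otherwise, we find at most five undecided vertices on which some in/out pattern cannot occur, and we gain by skipping that pattern.

Several ingredients come from earlier work.
The closest is the algorithm of Fomin, Grandoni, and Kratsch~\cite{FGK08} for finding a {\em minimum} connected dominating set.
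From it we take the idea of growing a connected partial solution, of distinguishing cases by the number of newly dominated vertices, and of examining their other neighbors when this number is at most two.
That algorithm also has reduction rules that preserve only some optimum solution, so it does not enumerate.
We avoid reduction rules altogether by allowing decisions away from the connected part, and charging one fixed weight for each such decision.
A related charge, for discarded undominated vertices and for components of the partial solution, appears in~\cite{AFGLM22}.
Branching on the first deviation from a forbidden pattern goes back to the satisfiability algorithm of Monien and Speckenmeyer~\cite{MS85}.
The proof below does not rely on any result from these papers.

\section{Preliminaries}

We fix a finite simple graph $G$ with $n\geq 1$ vertices.
We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[X]$ for the set of vertices that lie in $X$ or have a neighbor in $X$.
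A set $S$ is a {\em connected dominating set} (CDS) if $G[S]$ is connected and $N[S]=V(G)$. It is {\em minimal} if none of its proper subsets is a CDS.
Every superset of a CDS is a CDS, so a CDS $S$ is minimal exactly when no set $S\setminus\{v\}$ with $v\in S$ is a CDS.
In particular, minimal CDSs can be recognized in polynomial time.

We use the constants
\[
c=1.987,\qquad a=1.96,\qquad p=1.042,\qquad \rho=0.525.
\]
They satisfy the following inequalities, in which $0.96=a-1$:
\begin{equation}\label{eq:numbers}
\max\Big\{\frac1a,\ \frac pc\Big\}<\rho,\qquad\quad
\max\Big\{\frac1p,\ \frac{a^3}{c^3}\Big\}<0.96,\qquad\quad
\frac1c+\frac{1+\rho+\rho^2}{c^2}<0.96.
\end{equation}
Indeed, the three left-hand sides are smaller than $0.5245$, $0.9598$, and $0.9594$, respectively.

\section{Main case distinction}

A {\em state} $\sigma=(r,I,O)$ consists of disjoint vertex sets $I$ and $O$, and a root $r\in I$.
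Its {\em solutions} are the minimal CDSs that contain $I$ and avoid $O$.
Vertices of $I\cup O$ are {\em decided}, and the others are {\em free}.
The {\em core} $C$ is the vertex set of the component of $G[I]$ that contains $r$.
A vertex is {\em near} if it belongs to $N[C]$, and {\em far} otherwise.
Give the vertices the weights
\[
\begin{array}{l|cc}
 & \text{far} & \text{near}\\ \hline
\text{free} & c & a\\
\text{decided} & p & 1
\end{array}
\]
and let $\mu(\sigma)\geq 1$ be the product of the weights of all vertices.

A {\em child} of $\sigma$ is a state obtained by deciding one or more free vertices, each of which is either {\em taken} (added to $I$) or {\em discarded} (added to $O$).
In passing to a child the core can only grow, so near vertices stay near and no weight increases.
Moreover, by~\eqref{eq:numbers}, the weight of each newly decided vertex is multiplied by at most $\rho$.

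A {\em split} of $\sigma$ is a list of between one and five children such that every solution of $\sigma$ is a solution of exactly one of them, and their values of $\mu$ sum to at most $\mu(\sigma)$.

Let $v$ be a free near vertex, and let $W$ be the set of its far neighbors.
We call $v$ {\em heavy} if $|W|\geq 3$ or $W$ contains a decided vertex, and {\em light} otherwise.
These two cases are treated in Sections~\ref{sec:heavy} and~\ref{sec:light}.

\begin{lemma}\label{lem:heavy}
Given a state with a heavy vertex, we can find a split of it in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:light}
Given a state with a light vertex, we can find a split of it in polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:heavy} and~\ref{lem:light}]
Let $V(G)=\{v_1,\ldots,v_n\}$.
Every minimal CDS is a solution of exactly one of the states $\sigma_i=(v_i,\{v_i\},\{v_1,\ldots,v_{i-1}\})$.
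Starting from each $\sigma_i$, we split recursively for as long as there is a free near vertex.
Every minimal CDS is then a solution of exactly one leaf of the resulting search forest.

At a leaf, a vertex outside $C$ with a neighbor in $C$ is not free, and it is not in $I$ by the definition of the core. So it lies in $O$.
A solution is connected, contains $I\supseteq C$, and avoids $O$, so it must equal $C$, and hence $I$.
Thus it suffices to output $I$ at each leaf where $I$ is a minimal CDS.

Splitting does not increase the sum of the values of $\mu$, and each leaf has $\mu\geq 1$.
Hence the number of leaves is at most
\[
\sum_{i=1}^n\mu(\sigma_i)\ \leq\ \sum_{i=1}^n p^{i-1}c^{n-i}\ \leq\ \frac{c^n}{c-p}\ =\ \Oh(1.987^n).
\]
Every root-to-leaf path has at most $n$ nodes, so a depth-first traversal takes time $1.987^n\cdot n^{\Oh(1)}$ and polynomial space.
\end{proof}

In both lemmas, every child $\sigma'$ that we construct decides the given vertex $v$, whose weight therefore drops from $a$ to $1$.
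Define the {\em cost} of $\sigma'$ as $a\cdot\mu(\sigma')/\mu(\sigma)$. This is the factor by which the product of all the other weights changes, so it is at most $1$.
We have to show that the costs of the children sum to at most $a=1.96$.
Note that taking $v$ puts it in the core, and so makes all vertices of $W$ near.

\section{Heavy vertices}\label{sec:heavy}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Let $v$ be heavy. We use two children: one discards $v$, and the other takes $v$.
The first has cost at most $1$.
In the second, either a decided vertex of $W$ drops from weight $p$ to $1$, or three free vertices of $W$ drop from weight $c$ to $a$.
By~\eqref{eq:numbers}, its cost is less than $0.96$.
\end{proof}

\section{Light vertices}\label{sec:light}

We first record that a vertex adjacent to the core can be needed only on account of its far neighbors.

\begin{lemma}\label{lem:redundant}
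Let $v$ be a free near vertex, $W$ the set of its far neighbors, and $S$ a solution with $v\in S$ and $S\cap W=\emptyset$.
Then some vertex of $W$ has no neighbor in $S\setminus\{v\}$.
\end{lemma}

\begin{proof}
Let $S'=S\setminus\{v\}$, and note that $C\subseteq S'$.
Every component of $G[S']$ contains a neighbor of $v$.
This neighbor is not in $W$, so it is near, and therefore the component contains $C$.
Thus $G[S']$ is connected, and by the minimality of $S$ there is a vertex $w\notin N[S']$.
This vertex is far, because $C\subseteq S'$. In particular $w\neq v$.
Since $w\in N[S]$, it is adjacent to $v$, so $w\in W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Let $v$ be light, so that $W$ consists of at most two vertices, all free.

\medskip\noindent
{\em Case 1: some $w\in W$ satisfies $N(w)\subseteq O\cup W\cup\{v\}$.}
Every solution $S$ contains a neighbor of $w$. If $w\notin S$, this holds by domination. If $w\in S$, it holds by connectivity, as $S$ also contains $r\neq w$.
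Hence $S$ contains $v$ or a vertex of $W\setminus\{w\}$.
Our first child takes $v$.
If $W$ has a second vertex $w'$, then another child discards $v$ and takes $w'$.
The costs sum to at most $1+\rho<1.96$.

\medskip\noindent
{\em Case 2: every $w\in W$ has a neighbor $x_w\notin O\cup W\cup\{v\}$.}
This includes the case $W=\emptyset$.
Let $X$ be the set of those vertices $x_w$ that are free; the others lie in $I$.
Then $\{v\}$, $W$, and $X$ are disjoint sets of free vertices, and $|X|\leq|W|$.
By Lemma~\ref{lem:redundant}, no solution agrees with the pattern
\begin{center}
take $v$, \quad discard all of $W$, \quad take all of $X$.
\end{center}
List these vertices as $z_0=v,z_1,\ldots,z_k$, with $W$ before $X$; here $k\leq 4$.
For $j=0,\ldots,k$, let the $j$-th child decide $z_0,\ldots,z_{j-1}$ as in the pattern, and $z_j$ in the opposite way.
Every solution has a first disagreement with the pattern, so it is a solution of exactly one child.

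The $0$-th child has cost at most $1$.
Every other child takes $v$. So each vertex of $W$ that it decides drops from weight $c$ to $1$ and contributes a factor $1/c$ to the cost, while each vertex of $X$ that it decides contributes a factor of at most $\rho$.
If $|W|=2$, then by~\eqref{eq:numbers} the costs sum to at most
\[
1+\frac1c+\frac1{c^2}+\frac{\rho}{c^2}+\frac{\rho^2}{c^2}<1.96.
\]
If $|W|\leq 1$, they sum to at most $1+1/c+\rho/c<1.77$.

\medskip
In both cases the children can be constructed in polynomial time.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{9}

\bibitem{A21}
F.~N. Abu-Khzam.
A note on the maximum number of minimal connected dominating sets in a graph.
arXiv:2111.06026, 2021.

\bibitem{AFGLM22}
F.~N. Abu-Khzam, H.~Fernau, B.~Gras, M.~Liedloff, and K.~Mann.
Enumerating minimal connected dominating sets.
In {\em ESA 2022}, LIPIcs, Article~1, 2022.
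Preprint: {\em Enumerating connected dominating sets}, arXiv:2205.00086.

\bibitem{FGK08}
F.~V. Fomin, F.~Grandoni, and D.~Kratsch.
Solving connected dominating set faster than $2^n$.
{\em Algorithmica}, 52(2):153--166, 2008.

\bibitem{FGK09}
F.~V. Fomin, F.~Grandoni, and D.~Kratsch.
A measure \& conquer approach for the analysis of exact algorithms.
{\em J. ACM}, 56(5), 2009.

\bibitem{FGPS08}
F.~V. Fomin, F.~Grandoni, A.~V. Pyatkin, and A.~A. Stepanov.
Combinatorial bounds via measure and conquer: Bounding minimal dominating sets and applications.
{\em ACM Trans. Algorithms}, 5(1), 2008.

\bibitem{GHK16}
P.~A. Golovach, P.~Heggernes, and D.~Kratsch.
Enumerating minimal connected dominating sets in graphs of bounded chordality.
{\em Theoret. Comput. Sci.}, 630:63--75, 2016.

\bibitem{LPS18}
D.~Lokshtanov, M.~Pilipczuk, and S.~Saurabh.
Below all subsets for minimal connected dominating set.
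{\em SIAM J. Discrete Math.}, 32(3):2332--2345, 2018.
Preprint: arXiv:1611.00840.

\bibitem{MS85}
B.~Monien and E.~Speckenmeyer.
Solving satisfiability in less than $2^n$ steps.
{\em Discrete Appl. Math.}, 10(3):287--295, 1985.

\bibitem{MM65}
J.~W. Moon and L.~Moser.
On cliques in graphs.
{\em Israel J. Math.}, 3:23--28, 1965.

\end{thebibliography}

\end{document}
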